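\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\MIP}{\mathrm{MIP}}
\newcommand{\EXPNP}{\mathrm{EXP}^{\mathrm{NP}}}
\newcommand{\SHEXP}{\mathrm{S}_2^{\mathrm{exp}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bout}{b_{\mathrm{out}}}

\title{Identifying an Honest $\EXPNP$ Oracle by Looking at Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A selector for a language is a probabilistic polynomial-time machine that
decides the language with the help of two oracles, only one of which is
promised to be correct. Hirahara (2015) proved that $\EXPNP$-complete
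languages have selectors, and that no language outside $\SHEXP$ has one.
His construction adapts the proof of $\MIP=\NEXP$ and relies on the
multilinearity test and the sum-check protocol.

We give a short, self-contained proof that uses neither of these tools and
no PCP theorem. Our selector inspects the oracles along random lines. After
that, it only has to ask whether certain low-degree functions are zero.
The proof assumes nothing beyond the Cook--Levin theorem and elementary
facts on interpolation and division of polynomials.
\end{abstract}

\section{Introduction}

An \emph{instance checker}, as defined by Blum and Kannan~\cite{BK95},
calls a possibly faulty program in order to find out whether that program
is right on a given input. Hirahara~\cite{Hir15} studied a relaxation in
which there are two programs, modeled as oracles, and one of them is known
to be right on every input. A machine that extracts the correct answer
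from any such pair is a \emph{selector}. He showed that, for paddable
languages, having a selector is the same as allowing logarithmic advice to
be removed from probabilistic algorithms relative to every oracle.

Instance checkers exist only for languages in
$\NEXP\cap\mathrm{co}\NEXP$, whereas the main theorem of~\cite{Hir15}
provides selectors for $\EXPNP$-complete languages. In this paper we show
that this theorem can be proved from first principles in about three pages.

\subsection{Our Results}

We give a new proof of the following statement.

\begin{theorem}[Main Theorem; Hirahara~\cite{Hir15}]\label{thm:main}
Let $L$ be a language.
\begin{enumerate}
\item If $L$ is $\EXPNP$-complete, then $L$ has a selector.
\item If $L$ has a selector, then $L\in\SHEXP$.
\end{enumerate}
\end{theorem}

The difficulty, and our contribution, lies in Part~1. Part~2 is a direct
simulation, which we include for completeness.

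\subsubsection*{Our Techniques}

We keep Hirahara's overall strategy. Each oracle presents an encoding of
what it claims to be the lexicographically largest satisfying assignment
of an exponentially long formula, and a binary search locates the first
difference. Three observations shorten the rest.

First, we never need an oracle's table to be \emph{close} to a polynomial.
We only need the values obtained by interpolating it along random lines to
define \emph{some} function that has low degree on every line. This has a
two-paragraph proof (Lemma~\ref{lem:decode}), which covers testing and
self-correction at once.

Second, given access to such functions, one test does all the remaining
work: evaluate at random points and see whether the result is zero.
Multilinearity becomes a list of identities to be checked in this way.
Satisfiability is one further identity, and each step of the binary search
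is another.

Third, there is no need to check that the encoded values are Boolean. We
verify both claims before comparing them, and in the analysis we round
every nonzero value to $1$. It follows that, at the first difference, the
honest oracle is exactly the one that says $1$.

\subsection{Comparison with Prior Work}

The closest work is~\cite{Hir15}. The table shows what happens to each
component of the proof given there. Results marked $\dagger$ are used there
without a full proof, the first being a main technical theorem of Babai,
Fortnow, and Lund~\cite{BFL91}. Everything in the right column is proved
below.

\begin{center}\small
\begin{tabular}{l|l}
In \cite{Hir15} & Here\\ \hline
multilinearity test$^\dagger$, and a separate self-corrector
  & Lemma~\ref{lem:decode} and identity \eqref{eq:lin}\\
randomized reduction from vanishing to summation & not needed\\
sum-check protocol$^\dagger$ \cite{LFKN92} & identity \eqref{eq:sat}\\
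verification that the assignment is Boolean & not needed\\
Schwartz--Zippel lemma$^\dagger$ & its one-line case, Lemma~\ref{lem:zero}\\
binary search & kept, Lemma~\ref{lem:compare}\\
a complete problem$^\dagger$, and closure under Turing equivalence
  & Lemma~\ref{lem:formula}, applied to $L$ itself
\end{tabular}
\end{center}

There is also a modular route. Ren and Williams~\cite[Section~1.2.2]{RW26}
point out, for a related reconstruction problem, that one can apply a
suitable PCP to Krentel's formula~\cite{Kre88} and then use Hirahara's
comparison of Reed--Muller codewords. That route is brief to describe, but
it rests on a PCP construction, and against arbitrary oracles the
comparison still calls for a low-degree test and a self-corrector. The PCP
theorem itself has recently been given simpler algebraic proofs by
Amireddy et al.~\cite{ABSSW25,ABSSW26}. We need only a crude counterpart
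of their outer verifier, since a selector can afford to read whole lines,
and polynomially many of them.

The individual tools below are not new. What we contribute is their
arrangement and the steps that it makes unnecessary.
Lemma~\ref{lem:decode} is the majority argument of Gemmell et
al.~\cite{GLRSW91} and Rubinfeld and Sudan~\cite{RS96}, which descends
from~\cite{BLR93}, cut down to the part that we need. Decoding along a
random line is due to Beaver and Feigenbaum~\cite{BF90} and
Lipton~\cite{Lip91}. Lemma~\ref{lem:formula} combines Krentel's
argument~\cite{Kre88} with the succinct Cook--Levin
construction~\cite{PY86,BFL91}. The left side of \eqref{eq:sat} is a
standard arithmetization. Its right side is the vanishing certificate of
Ben-Sasson and Sudan~\cite{BS08}, based on Alon's
Nullstellensatz~\cite{Alo99}; it is also used in~\cite{ABSSW25,ABSSW26},
and Hirahara lists~\cite{BS08} among the possible vanishing tests. That
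honest provers for $\NEXP$ can be implemented in $\EXPNP$ was observed by
Tardos (see~\cite{BFL91}). The binary search and the argument for Part~2
are Hirahara's.

\subsubsection*{Organization}

Section~\ref{sec:lines} contains the definitions and two lemmas about
lines. Section~\ref{sec:selector} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conclusion} closes with some remarks.

\subsection*{Preliminaries and Notation}

For standard notions see~\cite{AB09}. Completeness is with respect to
polynomial-time Turing reductions, so many-one complete languages are
covered. An $\EXPNP$ machine may ask exponentially long queries. Languages
are viewed as Boolean functions. Strings are ordered lexicographically,
and functions $\bits^n\to\bits$ are ordered by their truth tables.

We use the Cook--Levin theorem in the following form. Let $R(x,z)$ be an
$\NP$ predicate. From $x$ and $1^m$ one can compute in polynomial time a
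3-CNF formula $\psi(z,y)$ such that, for all $z\in\bits^m$, $R(x,z)$ holds
if and only if $\psi(z,y)=1$ for some $y$.

Throughout, $\F=\F_p$ is a prime field. We let our algorithms sample
uniformly from $\F$. Fair coins simulate this with exponentially small
error, which the slack in our final bound absorbs.

\section{Definitions and Properties of Low-Degree Functions}
\label{sec:lines}

\begin{definition}[Selector~\cite{Hir15}]
A probabilistic polynomial-time oracle machine $S$ is a \emph{selector}
for $L$ if $\Pr[S^{A_0,A_1}(x)=L(x)]\ge 2/3$ for every input $x$ and every
pair of oracles with $A_0=L$ or $A_1=L$. An oracle that equals $L$ is
called \emph{honest}.
\end{definition}

\begin{definition}[Line Degree]
A function $g\colon\F^m\to\F$ has \emph{line degree at most $e$} if, for
all $u,h\in\F^m$, the map $t\mapsto g(u+th)$ is given by a univariate
polynomial of degree at most $e$.
\end{definition}

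A polynomial of total degree at most $e$ has line degree at most $e$. We
will not need any converse. Directly from the definition, bounds on line
degree are preserved by sums and by affine substitutions, and they add
under products.

\begin{lemma}[Zero Test]\label{lem:zero}
If $g\not\equiv0$ has line degree at most $e<p/2$, then $g$ is nonzero on
at least half of $\F^m$.
\end{lemma}

\begin{proof}
Fix $u$ with $g(u)\ne0$. For each $h$, at most $e\le(p-1)/2$ values of $t$
satisfy $g(u+th)=0$. For random $h$ and random $t\neq0$, the point $u+th$
is uniform.
\end{proof}

Now fix $d$ with $d+1<p$. By Lagrange interpolation there are
$\lambda_1,\dots,\lambda_{d+1}\in\F$ such that
$\phi(0)=\sum_j\lambda_j\phi(j)$ for every univariate polynomial $\phi$ of
degree at most $d$. For an arbitrary table $f\colon\F^m\to\F$, put
\[
  f^h(u):=\sum_{j=1}^{d+1}\lambda_j\,f(u+jh).
\]
Call a pair $(u,h)\in\F^m\times\F^m$ \emph{bad} for $f$ if
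$t\mapsto f(u+th)$ is not a polynomial of degree at most $d$. This can be
decided by reading $p$ entries of $f$. If $(u,h)$ is not bad, then
$f^h(u)=f(u)$.

\begin{lemma}[Decoding along Lines; after \cite{GLRSW91,RS96}]
\label{lem:decode}
Let $0<\delta\le1/(2p)$, and suppose that at most a $\delta/(2p)$ fraction
of all pairs are bad for $f$. Then there is a function $g$ of line degree
at most $d$ such that
\[
  \Pr_h[\,f^h(u)\ne g(u)\,]\le\delta\qquad\text{for every }u\in\F^m.
\]
If no pair is bad, then $g=f$.
\end{lemma}

\begin{proof}
Let $h,h'\in\F^m$ be uniform and independent, and let $i,j$ range over
$1,\dots,d+1$, all of which are nonzero in $\F$. Fix $u$. Each of the
pairs $(u+ih,h')$ and $(u+jh',h)$ is uniformly distributed. So, except
with probability $2(d+1)\cdot\delta/(2p)\le\delta$, none of them is bad,
and then
\[
  f^h(u)=\sum_{i,j}\lambda_i\lambda_j\,f(u+ih+jh')=f^{h'}(u).
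\]
By averaging, some fixed $h'$ satisfies
$\Pr_h[f^h(u)\ne f^{h'}(u)]\le\delta$. Define $g(u)$ to be $f^{h'}(u)$ for
this $h'$. If no pair is bad, this value is $f(u)$.

To bound the line degree, fix $u,a\in\F^m$ and let $h,h'$ be random again.
For each $t\in\F$ the direction $h+th'$ is uniform. Hence, except with
probability $p\delta\le1/2$, we have for all $t\in\F$
\[
  g(u+ta)=f^{h+th'}(u+ta)
         =\sum_j\lambda_j\,f\bigl((u+jh)+t(a+jh')\bigr).
\]
Each pair $(u+jh,\,a+jh')$ is uniform as well, so the probability that one
of them is bad is at most $\delta/2<1/2$. Some choice of $h,h'$ avoids
both failures. For that choice, the right side is a polynomial in $t$ of
degree at most $d$.
\end{proof}

\section{Selectors and Exponential Time}\label{sec:selector}

We begin with the upper bound. Recall that $L\in\SHEXP$ if there is a
predicate $M(x,y,z)$, computable in time $2^{|x|^{O(1)}}$ on strings $y,z$
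of a prescribed length $2^{|x|^{O(1)}}$, with the following property. For
every $x$, some $y$ makes $M(x,y,z)=L(x)$ for all $z$, and some $z$ makes
$M(x,y,z)=L(x)$ for all $y$.

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm:main}]
Let $S$ be a selector for $L$ with polynomial running time $\tau$. Read
$y$ and $z$ as the truth tables of two oracles on the strings of length at
most $\tau(|x|)$. Let $M$ run $S(x)$ with these oracles on every sequence
of coins and return the majority answer. If either table is that of $L$,
the answer is $L(x)$, whatever the other table contains.
\end{proof}

\subsection{Selector for $\EXPNP$-complete Languages}

From now on $L$ is $\EXPNP$-complete and $x$ is the input. The words
``polynomial'' and ``exponential'', applied to sizes and running times,
mean $|x|^{O(1)}$ and $2^{|x|^{O(1)}}$.

\subsection*{Describing the Computation by a Formula}

\begin{lemma}\label{lem:formula}
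There is a constant $k\ge2$ such that from $x$ one can compute in
polynomial time a number $n\ge1$, a point $\bout\in\bits^n$, and a 3-CNF
formula $\psi$ with the following property. The variables of $\psi$ are
\[
  w=(b_1,\dots,b_k,\ v_1,\dots,v_k,\ y),
\]
where each $b_j$ is a block of $n$ variables, each $v_j$ is one variable,
and $y$ is a further block. Call $V\colon\bits^n\to\bits$ a
\emph{solution} if for every $w$ satisfying $\psi$ there is a $j$ with
$V(b_j)=v_j$. Then a solution exists, and the largest solution $V^*$
satisfies $V^*(\bout)=L(x)$.
\end{lemma}

\begin{proof}
Let $M$ decide $L$ with a SAT oracle, clocked to halt within an
exponential number $T$ of steps whatever answers it receives. A
\emph{record} is a string $(a_1,\dots,a_T,c,\pi_1,\dots,\pi_T)$ with
$a_i,c\in\bits$ and $\pi_i\in\bits^T$. Run $M(x)$, answering its $i$th
query by $a_i$. The record is \emph{valid} if the output is $c$ and, for
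every query $i$ answered by $1$, the assignment $\pi_i$ satisfies that
query. The true run yields a valid record. A valid record that departs
from the true run must first do so by answering $0$ to a satisfiable
query, so it is smaller than the true record. Therefore the largest valid
record has $c=L(x)$.

A deterministic one-tape machine checks validity in exponential time. List
the bits of the record, then the bits encoding the cells of this machine's
tableau, and then dummy bits up to a total of $2^n$. View the list as a
function $V$. A record is valid exactly when it extends to a $V$ that
meets the usual conditions: each cell of the first row holds the symbol
prescribed by $x$ and the record, each later cell follows from its
neighbors in the preceding row, and no cell holds the rejecting state.
The conditions on one cell involve at most a constant number $k\ge2$ of
bits. Thus they form a conjunction of clauses
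\[
  V(b_1)=v_1\ \vee\ \cdots\ \vee\ V(b_k)=v_k,
\]
which can be computed in polynomial time from $x$ and the position of the
cell. The statement that $(b_1,\dots,b_k,v_1,\dots,v_k)$ is a clause of
some cell is therefore an $\NP$ predicate. Let $\psi$ be its Cook--Levin
formula. The solutions are then the functions $V$ that meet all the
conditions. Since the record comes first, the largest solution begins with
the largest valid record. Let $\bout$ be the position of $c$.
\end{proof}

\subsection*{Certifying a Solution by Identities}

Suppose that $\psi$ has $l$ variables and $s$ clauses. Put $d:=s+kn$, and
let $p$ be the least prime greater than $2(k+1)d$. It has polynomial
magnitude, and $p>3$. Replace each clause of $\psi$ by the sum of its
literals, writing $1-w_i$ for $\neg w_i$, and let $C(w)$ be the product of
these sums. Then $C$ has degree at most $s$ and can be evaluated in
polynomial time. For Boolean $w$, we have $C(w)\ne0$ in $\F$ exactly when
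$w$ satisfies $\psi$.

\begin{definition}[Certificate]
A \emph{certificate} consists of functions $P\colon\F^n\to\F$ and
$Q_1,\dots,Q_l\colon\F^l\to\F$, all of line degree at most $d$, such that
for all $u\in\F^n$ and $w\in\F^l$,
\begin{align}
  P(u)&=(1-u_i)\,P(u^{i\gets0})+u_i\,P(u^{i\gets1})
        \qquad(i=1,\dots,n),\label{eq:lin}\\
  C(w)\prod_{j=1}^k\bigl(P(b_j)-v_j\bigr)
      &=\sum_{i=1}^l(w_i^2-w_i)\,Q_i(w).\label{eq:sat}
\end{align}
Here $u^{i\gets a}$ is $u$ with its $i$th coordinate set to $a$, and the
$b_j$ and $v_j$ are the parts of $w$ named in Lemma~\ref{lem:formula}.
\end{definition}

\begin{lemma}\label{lem:cert}
\leavevmode
\begin{enumerate}
\item For any certificate, the function $V_P\colon\bits^n\to\bits$ with
$V_P(b)=1\iff P(b)\neq0$ is a solution.
\item There is a certificate $(P^*,Q_1^*,\dots,Q_l^*)$ with $P^*=V^*$ on
$\bits^n$ that can be computed from $x$ in deterministic exponential time
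with an $\NP$ oracle.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part~1, let $w\in\bits^l$ satisfy $\psi$. The right side of
\eqref{eq:sat} is zero and $C(w)\ne0$. So $P(b_j)=v_j\in\bits$ for some
$j$, and hence $V_P(b_j)=v_j$.

For Part~2, let $P^*$ be the multilinear polynomial that agrees with $V^*$
on $\bits^n$. It satisfies \eqref{eq:lin}. With $P=P^*$, the left side of
\eqref{eq:sat} is a polynomial $G$ of total degree at most $d$, and $G$
vanishes on $\bits^l$ because $V^*$ is a solution. Dividing by
$w_1^2-w_1,\dots,w_l^2-w_l$ in turn gives
\[
  G=R+\sum_{i=1}^l(w_i^2-w_i)\,Q_i^*,
\]
where $R$ is multilinear and each $Q_i^*$ has total degree at most $d$.
Since $R$ also vanishes on $\bits^l$, it is zero.

To compute the certificate, write out the clauses on $V$ by enumerating
all $w\in\bits^l$, and find $V^*$ bit by bit with $2^n$ SAT queries. Then
carry out the interpolation and the divisions explicitly. Each polynomial
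has at most $(d+1)^l$ monomials, so this takes exponential time.
\end{proof}

\subsection*{Choosing between Two Certificates}

Let $P_0$ and $P_1$ be the first components of two certificates. For
$z\in\bits^j$, define $\Delta_z\colon\F^{n-j}\to\F$ by
$\Delta_z(u):=P_0(z,u)-P_1(z,u)$. The \emph{comparison} of $P_0$ and $P_1$
is the following procedure.

\begin{quote}
Start with the empty string $z$. Repeat $n$ times: append $0$ to $z$ if
$\Delta_{z0}\not\equiv0$, and append $1$ otherwise. Finally, choose $P_0$
if $P_0(z)=1$, and choose $P_1$ otherwise.
\end{quote}

\begin{lemma}\label{lem:compare}
If $P^*\in\{P_0,P_1\}$, then the function chosen is $P^*$.
\end{lemma}

\begin{proof}
We may assume that $P_0\ne P_1$. Let $P$ be the one that is not $P^*$. By
\eqref{eq:lin},
\[
  \Delta_z(t,u)=(1-t)\,\Delta_{z0}(u)+t\,\Delta_{z1}(u),
\]
so the procedure maintains $\Delta_z\not\equiv0$. It appends $1$ only when
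$P_0$ and $P_1$ agree on all points that begin with $z0$. Hence the final
$z$ is the first point of $\bits^n$ at which $P$ and $P^*$ differ.

Suppose that $P^*(z)=0$. Then $V_P$ agrees with $V^*$ before $z$, while
$V_P(z)=1$ and $V^*(z)=0$. By Lemma~\ref{lem:cert}, $V_P$ is a solution
larger than $V^*$, which is impossible. So $P^*(z)=1$, and therefore
$P(z)\ne1$.
\end{proof}

\subsection*{Proof of the Main Theorem}

It remains to obtain certificates from the oracles. Let $H$ be the
language of all tuples $(x,i,u,j)$ such that the $j$th bit of the value at
$u$ of the $i$th function in $(P^*,Q_1^*,\dots,Q_l^*)$ is $1$. By
Lemma~\ref{lem:cert}, $H\in\EXPNP$. Fix a reduction from $H$ to $L$,
clocked to run in polynomial time with any oracle. Running it with an
oracle $A$ on each bit position, and reducing the resulting number modulo
$p$, gives access to $l+1$ tables, one on $\F^n$ and $l$ on $\F^l$. These
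\emph{tables of $A$} are fixed functions, determined by $A$ and $x$. The
tables of an honest oracle are $P^*,Q_1^*,\dots,Q_l^*$.

Set $q:=(3n+2)(n+6)(k+l)+2$ and $\delta:=1/(10pq)$. The selector uses the
following three operations.
\begin{itemize}
\item To \emph{dismiss} $A_i$, it outputs $A_{1-i}(x)$ and halts.
\item To \emph{evaluate} the function represented by a table $f$ at a
point $u$, it computes $f^h(u)$ for a fresh random $h$.
\item To \emph{zero-test} an expression in such functions, it evaluates
the expression at $n+6$ independent random points. It declares the
expression identically zero if all the results are $0$.
\end{itemize}
On input $x$, the selector proceeds as follows.
\begin{enumerate}
\item For each table of each oracle, sample $6p/\delta$ random pairs
$(u,h)$. If one is bad, dismiss that oracle.
\item For each oracle, zero-test the difference of the two sides in each
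of the $n+1$ identities \eqref{eq:lin} and \eqref{eq:sat}. If one is found
nonzero, dismiss that oracle.
\item Let $P_0$ and $P_1$ be the functions represented by the first tables
of $A_0$ and $A_1$. Run the comparison, using zero tests to decide whether
$\Delta_{z0}\equiv0$. Output $1$ if the chosen function evaluates to $1$
at $\bout$, and output $0$ otherwise.
\end{enumerate}
The running time is polynomial. Steps~2 and~3 make at most $3n+2$ zero
tests and at most $q$ evaluations of individual functions.

\begin{proof}[Proof of Part 1 of Theorem~\ref{thm:main}]
Fix $A_0$ and $A_1$ with at least one of them honest. The tables of an
honest oracle have no bad pairs, so Step~1 never dismisses it. Hence any
dismissal in Step~1 produces the correct answer. If some table has more
than a $\delta/(2p)$ fraction of bad pairs, such a dismissal occurs with
probability at least $1-e^{-3}>2/3$, and we are done.

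Otherwise, Lemma~\ref{lem:decode} associates with every table a fixed
function of line degree at most $d$. For an honest oracle, these functions
are $P^*,Q_1^*,\dots,Q_l^*$. Consider an ideal run of Steps~2 and~3, in
which every evaluation returns the exact value of the associated function.
The lemma holds at every point, and each evaluation uses a fresh
direction. So the real run deviates from the ideal one with probability at
most $q\delta\le1/10$.

In the ideal run, every expression that is zero-tested has line degree at
most
\[
  \max\{d+1,\ s+kd,\ d+2\}\le(k+1)d<p/2.
\]
By Lemma~\ref{lem:zero}, the probability that some zero test errs is at
most $(3n+2)2^{-n-6}<1/20$. Suppose that none errs. Then an honest oracle
passes Step~2. If the other oracle is dismissed, the output is correct. If
it is not, its functions form a certificate. By Lemma~\ref{lem:compare},
Step~3 then chooses $P^*$ and outputs $P^*(\bout)=V^*(\bout)=L(x)$.

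Thus the selector errs with probability at most $1/10+1/20<1/3$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\begin{itemize}
\item Steps~1 and~2, applied to a single oracle, verify probabilistically
that an exponentially long formula is satisfiable. So the algebraic core of
$\MIP=\NEXP$ is contained in the proof above and has not been assumed. It
is short because we accept any polynomial number of queries, and we have
made no attempt to keep that polynomial small.
\item Hirahara~\cite{Hir15} asked whether languages complete for $\NEXP$
or for promise-$\SHEXP$ have selectors. Our proof does not settle either
question. Like his, it needs the honest oracle to know the
\emph{largest} solution.
\end{itemize}

\end{document}
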